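\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,times}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}

\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathbf{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NE}{\mathrm{NE}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\logdel}{\log(1+\Delta^{-1})}

\begin{document}
\title{\bf Optimal Support Bounds for All Perturbation-Stable Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A bimatrix game is $(\eps,\Delta)$ perturbation stable if, whenever its payoffs are changed by at most $\eps$, every equilibrium of the new game is within distance $\Delta$ of an equilibrium of the old one. Balcan and Braverman proved that such a game has a well-supported $\eps$-equilibrium of support $O((\Delta/\eps)^2\logdel\log n)$, provided that it has at most $n^{O((\Delta/\eps)^2)}$ Nash equilibria. We prove this bound for every stable game, with no assumption on its equilibria. We also show that in this generality the bound is optimal over a wide range of parameters, including the factor $\logdel$. Under the original assumption we remove that factor, and the resulting bound is again optimal.

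For uniformly stable games, the earlier work gave a quasi-polynomial-time approximation scheme when there are few equilibria. We compute an \emph{exact} Nash equilibrium in quasi-polynomial time, however many there are.
\end{abstract}

\section{Introduction}

The worst-case complexity of Nash equilibria in two-player games is by now well understood. In a game with $n$ actions per player, finding a $1/\poly(n)$-equilibrium is PPAD-complete~\cite{DGP09,CDT09}. Lipton, Markakis and Mehta~\cite{LMM03} showed that some $\eps$-equilibrium has support $O(\eps^{-2}\log n)$, so exhaustive search finds one in time $n^{O(\eps^{-2}\log n)}$. Under complexity assumptions about PPAD this is nearly optimal, both for small constant $\eps$~\cite{Rub16} and for vanishing $\eps$~\cite{Gol26}. Substantially faster algorithms must therefore use some property of the game.

Balcan and Braverman~\cite{BB} proposed stability to perturbations as such a property. Payoffs are usually estimates, and an equilibrium computed from them is informative only if it is near an equilibrium of the true game. Their condition asks that an error of $\eps$ in the payoffs create no equilibrium at variation distance more than $\Delta$ from all the true ones. Write $t=\Delta/\eps$. Their main theorem says that a stable game \emph{with at most $n^{O(t^2)}$ Nash equilibria} has a well-supported $\eps$-equilibrium of support $O(t^2\logdel\log n)$.

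The bound on the number of equilibria does not follow from stability. For instance, it excludes every constant-sum game with more than one equilibrium. It is also essential to their proof, which uses a union bound over the equilibria to show that \emph{each} of them is concentrated on few actions. That statement is false for general stable games: a game with constant payoffs is perfectly stable, and uniform play is one of its equilibria.

Our first main result (Theorem~\ref{thm:main}) removes the assumption at no cost. Every stable game has a well-supported $\eps$-equilibrium of support
\[
O(t^2\logdel\log n).
\]
For example, take $\eps=n^{-1/2}$ and $\Delta=10\eps$. Without a bound on the number of equilibria, the earlier theorems give nothing better than support $n$, whereas we obtain $O(\log^2n)$. We also improve the bound when the assumption does hold. If the equilibria can be covered by $N$ balls of radius $\Delta$, then support $O(t^2\log n+\log N)$ suffices (Theorem~\ref{thm:few}). For the games treated in~\cite{BB} this is $O(t^2\log n)$.

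Theorem~\ref{thm:main} has a strong consequence for \emph{uniformly} stable games, which are $(\eps,t\eps)$ stable for all $\eps$ below some $\eps_0=1/\poly(n)$. We find an exact Nash equilibrium of any such game in time $n^{O(t^2\log^2n)}$ (Theorem~\ref{thm:exact}). The algorithm of~\cite{BB} requires few equilibria, finds only an $\eps$-equilibrium, and has $\log(1/\eps)$ in the exponent of $n$.

Our second main result is that both support bounds are tight. For $600\le t\le n^{1/8}$ and $1/\poly(n)\le\Delta\le1/4$, we construct stable constant-sum games in which every $\eps$-equilibrium has support $\Omega(t^2\logdel\log n)$ (Theorem~\ref{thm:lower}). We also construct stable games with a unique equilibrium that require support $\Omega(t^2\log n)$ (Corollary~\ref{cor:unique}). So in this range the factor $\logdel$ is exactly the price of allowing many equilibria.

Finally, we reduce the problem of finding a $16/t$-equilibrium of an arbitrary game to that of finding a well-supported $\eps$-equilibrium of a stable one (Theorem~\ref{thm:reduction}). Together with~\cite{Gol26}, this gives conditional evidence that the factor $t^2\log n$ in the exponent of the running time is nearly optimal. We do not know whether the factor $\logdel$ is needed in the running time, or whether it is fully needed in the support size when $\Delta=n^{-\omega(1)}$.

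\subsection{Related Work}

The closest work is that of Balcan and Braverman~\cite{BB}, and we know of no later improvement of their support bound. Earlier, Awasthi et al.~\cite{ABBSV} proved a bound of the same form when all approximate equilibria lie near a single equilibrium. We follow both papers in first finding a concentrated equilibrium and then sampling its light part. Testing stability with random signs is also an idea from that line of work. Our Theorem~\ref{thm:few} refines the argument of~\cite{BB}, and Theorem~\ref{thm:reduction} uses a rescaled version of their embedding. The proofs of Theorems~\ref{thm:main} and~\ref{thm:lower} take a different route.

In zero-sum games, Gilpin, Pe\~na and Sandholm~\cite{GPS12} use a condition number to halve the error repeatedly, and Anagnostides and Sandholm~\cite{AS24} connect such error bounds with stability to perturbations. Theorem~\ref{thm:exact} applies the same halving principle in general-sum games, using enumeration in place of a gradient method.

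Several of our tools come from other areas. The duality argument in Lemma~\ref{lem:robust} is in the spirit of the minimax proof of the dense model theorem~\cite{RTTV08,Gow10}. Sparsification by repeated random signs is familiar from discrepancy theory; see~\cite{RR22}. Our lower bound combines the Hanner polytopes with few vertices and few facets used by Figiel, Lindenstrauss and Milman~\cite{FLM77} (see also~\cite{Milo25}) with mutually unbiased bases~\cite{WF89}.

\section{Preliminaries}

A game $G$ is given by matrices $R,C\in[0,1]^{n\times n}$, where $n\ge2$. A \emph{profile} is a pair $x=(p,q)$ of mixed strategies, viewed as a vector in $\RR^{2n}$. Under this profile, row $i$ earns $(Rq)_i$ and column $j$ earns $(C^Tp)_j$.

\begin{definition}
A profile is an \emph{$\eps$-equilibrium} if neither player can gain more than $\eps$ by deviating. It is a \emph{well-supported $\eps$-equilibrium} if every action played with positive probability earns within $\eps$ of a best response.
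\end{definition}

For $\eps=0$ both notions give the set $\NE$ of Nash equilibria, which is nonempty and compact. Profiles $(p,q)$ and $(p',q')$ are \emph{$\Delta$-close} if $\frac12\|p-p'\|_1\le\Delta$ and $\frac12\|q-q'\|_1\le\Delta$. Their $L_1$ distance in $\RR^{2n}$ is then at most $4\Delta$. For any $y\in\RR^{2n}$, let
\[
\dist(y)=\min_{x\in\NE}\|y-x\|_1 .
\]

We collect the payoffs and the total masses in a single $(2n+2)\times2n$ matrix $A$ with entries in $[0,1]$:
\[
A(p,q)=\Big(Rq,\ C^Tp,\ \sum_ip_i,\ \sum_jq_j\Big).
\]
Logarithms are natural unless marked otherwise, and $\ell=\log(4n+4)$. Inequalities between vectors are coordinatewise, and $x(S)=\sum_{i\in S}x_i$. We write $\sigma$ for a vector of independent uniform signs and $\sigma r$ for the vector $(\sigma_ir_i)_i$. Inputs to algorithms are rational, and running times omit a factor polynomial in the input length. The standard facts we use are stated in Appendix~\ref{app:facts}.

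\section{Stable Games}

An \emph{$\eps$-perturbation} of $G$ is obtained by changing each payoff by at most $\eps$; its payoffs may leave $[0,1]$. The game is \emph{$(\eps,\Delta)$ perturbation stable} if every Nash equilibrium of every $\eps$-perturbation is $\Delta$-close to a Nash equilibrium of $G$. We work with the following form of this condition.

\begin{definition}
A game is \emph{$(\eps,\Delta)$-stable} if each of its well-supported $\eps$-equilibria is $\Delta$-close to one of its Nash equilibria.
\end{definition}

By~\cite[Theorem 1]{BB}, a game is $(\eps,\Delta)$-stable if and only if it is $(\eps/2,\Delta)$ perturbation stable. The condition is preserved when $\eps$ decreases or $\Delta$ increases. As in~\cite{BB} we take $0<\eps\le\Delta\le1$, and we write $t=\Delta/\eps$.

Our support bounds use stability only through the next lemma.

\begin{lemma}\label{lem:step}
Let $x\in\NE$, and let $y\ge0$ satisfy $\supp(y)\subseteq\supp(x)$ and $\|A(y-x)\|_\infty\le\eps/3$. Then normalizing the two halves of $y$ gives a well-supported $\eps$-equilibrium. If the game is $(\eps,\Delta)$-stable, then $\dist(y)\le5\Delta$.
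\end{lemma}

\begin{proof}
Write $y=(\hat p,\hat q)$. Each half has mass within $\eps/3$ of $1$, and hence at least $2/3$. A row $i\in\supp(\hat p)$ is a best response under $x$, so $(R\hat q)_{i'}-(R\hat q)_i\le2\eps/3$ for all $i'$. After normalization this difference is at most $\eps$. The same argument applies to columns. Normalization moves $y$ by at most $2\eps/3$ in $L_1$, so stability gives $\dist(y)\le2\eps/3+4\Delta\le5\Delta$.
\end{proof}

As in~\cite{ABBSV,BB}, a concentrated equilibrium yields a sparse approximate one.

\begin{lemma}\label{lem:sample}
If some $x\in\NE$ has mass $\mu$ outside a set $H$ of coordinates, then there is a well-supported $\eps$-equilibrium of support at most $|H|+\lceil18\ell\mu^2/\eps^2\rceil$.
\end{lemma}

\begin{proof}
We may assume $\mu>0$. Let $u$ be the part of $x$ outside $H$. Fact~\ref{fact:sample} with $s=\lceil18\ell\mu^2/\eps^2\rceil$ gives $\hat u\ge0$, supported on at most $s$ coordinates of $\supp(u)$, with $\|A(\hat u-u)\|_\infty\le\eps/3$. Apply Lemma~\ref{lem:step} to $y=x-u+\hat u$.
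\end{proof}

\section{Sparse Equilibria in Stable Games}

We now prove our main upper bound.

\begin{theorem}\label{thm:main}
Let $0<\eps\le\Delta\le1$. Every $(\eps,\Delta)$-stable game has a well-supported $\eps$-equilibrium of support $O((\Delta/\eps)^2\logdel\log n)$.
\end{theorem}

This is the conclusion of~\cite[Theorem 2]{BB} without its hypothesis on the number of equilibria.

\paragraph{Proof idea}
Since some equilibria may be spread out, we use stability to travel through $\NE$ toward a concentrated one. Lemma~\ref{lem:step} lets us take any step that barely changes the payoffs and then return to $\NE$ by a correction of size $5\Delta$. Adding random signs to many small coordinates barely changes the payoffs, and on average it makes the profile more concentrated.

One such step gains too little to pay for its correction. The gain is quadratic in the length of the move, however, so we take many steps in the same random direction. The difficulty is that a correction may erase a coordinate that we intended to use. Lemma~\ref{lem:robust} shows that the direction can be repaired after the loss of \emph{any} set of coordinates, and Lemma~\ref{lem:long} deduces that long random moves end near $\NE$. Consequently, an equilibrium that minimizes a suitable concave potential has little mass on small coordinates (Lemma~\ref{lem:light}). This lets us halve the mass outside a set $H$ while adding only $O(t^2\log n)$ coordinates to $H$. After about $\log_2(1/\Delta)$ rounds we apply Lemma~\ref{lem:sample}.

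\begin{lemma}\label{lem:robust}
Fix $r\ge0$ in $\RR^{2n}$ and $T>0$. There is a function $B(\sigma)\ge0$ with $\E[B(\sigma)]\le T\sqrt{2\ell}\,\|r\|_2$ such that the following holds. For every $\sigma$ and every set $Z$ of coordinates, there is a vector $v$ that vanishes on $Z$, has $|v_i|\le r_i$ for all $i$, and satisfies
\[
\|v-\sigma r\|_1+T\|Av\|_\infty\le B(\sigma)+2r(Z).
\]
\end{lemma}

\begin{proof}
Let $\psi(a)=\max(-1,\min(1,a))$, and define
\[
B(\sigma)=\max_{\|w\|_1\le T}\ \sum_i\sigma_ir_i\,\psi\big((A^Tw)_i\big).
\]
Taking $w=0$ shows that $B\ge0$. For $r_i>0$ the map $a\mapsto r_i\psi(a/r_i)$ is $1$-Lipschitz. Hence Facts~\ref{fact:contraction} and~\ref{fact:hoeffding} give
\[
\E[B]\le\E\max_{\|w\|_1\le T}\sum_i\sigma_ir_i(A^Tw)_i=T\,\E\|A(\sigma r)\|_\infty\le T\sqrt{2\ell}\,\|r\|_2 .
\]

Now fix $\sigma$ and $Z$. Consider vectors of the form $v_i=\lambda_i\sigma_ir_i$, where $\lambda\in[0,1]^{2n}$ vanishes on $Z$. For these,
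\[
\|v-\sigma r\|_1+T\|Av\|_\infty=\max_{\|w\|_1\le T}\ \sum_ir_i\big(1-\lambda_i+\lambda_i\sigma_i(A^Tw)_i\big).
\]
The sum is affine in each of $\lambda$ and $w$, and both range over compact convex sets. By the minimax theorem, it is enough to find for each fixed $w$ a $\lambda$ that makes the sum at most $B(\sigma)+2r(Z)$.

Put $f=A^Tw$. Set $\lambda_i=1$ if $i\notin Z$ and $\sigma_if_i\le1$, and set $\lambda_i=0$ otherwise. A coordinate $i\notin Z$ contributes $r_i\min(1,\sigma_if_i)\le\sigma_ir_i\psi(f_i)$. A coordinate $i\in Z$ contributes $r_i\le\sigma_ir_i\psi(f_i)+2r_i$. Summing over $i$ gives the required bound.
\end{proof}

For the rest of the proof of Theorem~\ref{thm:main}, the game is $(\eps,\Delta)$-stable, and we set
\[
K=(750\,t)^2\ell,\qquad c=23000 .
\]

\begin{lemma}\label{lem:long}
If $x\in\NE$ and $0\le r\le x/2$, then $\E[\dist(x+\sigma r)]\le\sqrt K\,\|r\|_2+16\Delta$.
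\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:robust} with $T=33t$. Fix $\sigma$ and let $m=\lfloor B(\sigma)/\Delta\rfloor+1$, so that $B(\sigma)\le m\Delta\le B(\sigma)+\Delta$. We construct equilibria $x^0=x,x^1,\dots,x^m$ with $x^{j+1}=x^j+v^j/m+g^j$, where
\begin{equation}\label{eq:invariant}
|v^j_i|\le r_i\ \text{ for all }i,\qquad\|v^j-\sigma r\|_1\le11m\Delta,\qquad\|g^j\|_1\le5\Delta .
\end{equation}

Suppose $x^j$ has been constructed and $j\le m-1$. Let $Z=\{i:x^j_i<r_i/m\}$ and $g=g^0+\dots+g^{j-1}$. For every $i$,
\[
x^j_i\ \ge\ 2r_i-jr_i/m+g_i\ \ge\ r_i+r_i/m+g_i .
\]
Thus $g_i<-r_i$ for $i\in Z$, and so $r(Z)\le\|g\|_1\le5m\Delta$. Lemma~\ref{lem:robust} now gives a vector $v^j$ that vanishes on $Z$, with $|v^j_i|\le r_i$ and
\[
\|v^j-\sigma r\|_1+33t\,\|Av^j\|_\infty\le11m\Delta .
\]
Let $y=x^j+v^j/m$. By the choice of $Z$ we have $|v^j_i|/m\le x^j_i$ for all $i$, so $y\ge0$ and $\supp(y)\subseteq\supp(x^j)$. Moreover $\|A(y-x^j)\|_\infty\le11\Delta/(33t)=\eps/3$. Lemma~\ref{lem:step} supplies an equilibrium $x^{j+1}=y+g^j$ with $\|g^j\|_1\le5\Delta$, which completes the construction.

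By~\eqref{eq:invariant},
\[
\dist(x+\sigma r)\le\|x^m-x-\sigma r\|_1\le11m\Delta+5m\Delta\le16B(\sigma)+16\Delta .
\]
Take expectations and use $16\cdot33\sqrt2<750$.
\end{proof}

\begin{lemma}\label{lem:light}
Let $L$ be a set of coordinates, let $\tau\ge\Delta/K$, and let $x'\in\NE$. There is an $x\in\NE$ such that:
\begin{enumerate}
\item at most $8x'(L)/\tau$ coordinates $i\in L$ have $x_i>\tau/2$;
\item the other coordinates of $L$ have total mass at most $cK\tau$ under $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define $\phi(a)=a-\frac34a(a/\tau)^{1/3}$ for $0\le a\le\tau$, and $\phi(a)=\tau/4$ for $a\ge\tau$. On $(0,\tau)$,
\[
\phi'(a)=1-(a/\tau)^{1/3},\qquad\phi''(a)=-\tfrac13\tau^{-1/3}a^{-2/3}.
\]
So $\phi$ is nondecreasing, concave and $1$-Lipschitz, with $\phi(0)=0$. In particular, $\phi$ is subadditive and $\phi(a)/a$ is nonincreasing. Let $\Phi(y)=\sum_{i\in L}\phi(y_i)$, and let $x$ minimize $\Phi$ over $\NE$.

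We have $\Phi(x)\le\Phi(x')\le x'(L)$, and $\phi(\tau/2)\ge\tau/8$ by concavity. This proves the first claim. For the second, we use the following consequence of minimality and the Lipschitz property:
\begin{equation}\label{eq:minimal}
\Phi(x)-\Phi(y)\le\dist(y)\qquad\text{for all }y\ge0 .
\end{equation}
Put $\delta=\Delta/(K\tau)\le1$. We treat two ranges of coordinates.

\medskip\noindent\emph{The smallest coordinates.}
Let $L_0=\{i\in L:x_i\le\delta^2\tau/8\}$ and $M=24K\tau$. We show that $x(L_0)<M$. Otherwise, choose $0\le u\le x$ supported on $L_0$ with $\|u\|_1=M$. Let $s=\lceil18\ell M^2/\eps^2\rceil$. Since $M\ge\eps$, we have $s\le19\ell M^2/\eps^2$. Fact~\ref{fact:sample} gives $\hat u\ge0$ of mass $M$, supported within $\supp(u)$, with $\|A(\hat u-u)\|_\infty\le\eps/3$. Each nonzero entry of $\hat u$ is at least
\[
\frac Ms\ \ge\ \frac{\eps^2}{19\ell M}\ =\ \frac{\Delta^2}{456\,t^2\ell\,K\tau}\ \ge\ \frac{\Delta^2}{K^2\tau}\ =\ \delta^2\tau .
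\]
Hence $\phi(\hat u_i)\le(1-\frac34\delta^{2/3})\hat u_i$. For $i\in L_0$, concavity gives
\[
\phi(x_i-u_i)\le\phi(x_i)-u_i\phi'(x_i)\le\phi(x_i)-(1-\tfrac12\delta^{2/3})u_i .
\]
By subadditivity, the vector $y=x-u+\hat u$ satisfies $\Phi(x)-\Phi(y)\ge M\delta^{2/3}/4\ge M\delta/4=6\Delta$. But $\dist(y)\le5\Delta$ by Lemma~\ref{lem:step}, contradicting~\eqref{eq:minimal}.

\medskip\noindent\emph{The intermediate coordinates.}
For $\theta\in\{\frac12,\frac14,\frac18,\dots\}$, let $L_\theta=\{i\in L:\theta\tau/2<x_i\le\theta\tau\}$. Set $r_i=x_i/2$ on $L_\theta$ and $r_i=0$ elsewhere, and put $\kappa=8\tau\theta^{2/3}$. On the interval $(0,3\theta\tau/2]$ we have
\[
-\phi''\ge\frac{1}{3\tau(3\theta/2)^{2/3}}\ge\frac2\kappa .
\]
Therefore $\E[\Phi(x+\sigma r)]\le\Phi(x)-\|r\|_2^2/\kappa$. By~\eqref{eq:minimal} and Lemma~\ref{lem:long},
\[
\|r\|_2^2\le\kappa\sqrt K\,\|r\|_2+16\kappa\Delta\le\tfrac12\|r\|_2^2+\tfrac12\kappa^2K+16\kappa\Delta ,
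\]
so $\|r\|_2^2\le\kappa^2K+32\kappa\Delta$. Since also $\|r\|_2^2\ge x(L_\theta)\,\theta\tau/8$, we obtain
\[
x(L_\theta)\le512K\tau\,\theta^{1/3}+2048\Delta\,\theta^{-1/3}.
\]

Every $i\in L\setminus L_0$ with $x_i\le\tau/2$ lies in some $L_\theta$ with $\theta>\delta^2/8$. Over these values of $\theta$, the geometric series satisfy $\sum\theta^{1/3}\le4$ and $\sum\theta^{-1/3}\le5(\delta^2/8)^{-1/3}\le10/\delta$. As $\Delta/\delta=K\tau$, the mass in the second claim is at most $(24+2048+20480)K\tau\le cK\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $j^*=\lfloor\log_2(1/\Delta)\rfloor$. We show by induction that for $0\le j\le j^*$ there is a set $H_j$ of at most $16cKj$ coordinates, and an equilibrium $x^j$ with mass at most $c2^{-j}$ outside $H_j$. For $j=0$, take $H_0=\emptyset$ and any equilibrium.

For $j\ge1$, apply Lemma~\ref{lem:light} with $L$ the complement of $H_{j-1}$, with $x'=x^{j-1}$, and with $\tau=2^{-j}/K\ge\Delta/K$. Let $x^j$ be the resulting equilibrium. Form $H_j$ by adding to $H_{j-1}$ the coordinates $i\in L$ with $x^j_i>\tau/2$. There are at most $8c2^{-(j-1)}/\tau=16cK$ of these. The mass of $x^j$ outside $H_j$ is at most $cK\tau=c2^{-j}$, as required.

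The last equilibrium has mass at most $2c\Delta$ outside a set of size at most $16cKj^*$. By Lemma~\ref{lem:sample}, there is a well-supported $\eps$-equilibrium of support $16cKj^*+O(t^2\ell)=O(t^2\logdel\log n)$.
\end{proof}

To turn this into an algorithm, let $I$ and $J$ be nonempty sets of rows and columns. Let $\mathrm{LP}(I,J)$ be the linear program that minimizes $\eta$ over profiles $(p,q)$ with $\supp(p)\subseteq I$ and $\supp(q)\subseteq J$, subject to
\[
(Rq)_i\ge(Rq)_{i'}-\eta\quad(i\in I,\text{ all }i'),\qquad(C^Tp)_j\ge(C^Tp)_{j'}-\eta\quad(j\in J,\text{ all }j').
\]
Any feasible solution is a well-supported $\eta$-equilibrium. Conversely, a well-supported $\eta$-equilibrium with supports $I$ and $J$ is feasible.

\begin{corollary}\label{cor:alg}
Let $G$ be $(\eps,\Delta)$-stable. Given $\eps$ and any $\eps/6$-perturbation $G'$ of $G$ (for instance $G$ itself), we can find a well-supported $\eps$-equilibrium of $G$ in time $n^{O(t^2\logdel\log n)}$. The output is $\Delta$-close to a Nash equilibrium of $G$, and $\Delta$ need not be known.
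\end{corollary}

\begin{proof}
We argue as in~\cite[Corollary 1]{BB}. Since $G$ is $(\eps/3,\Delta)$-stable, it has a well-supported $\eps/3$-equilibrium of support $O(t^2\logdel\log n)$. This is a well-supported $2\eps/3$-equilibrium of $G'$. Solve $\mathrm{LP}(I,J)$ for $G'$ in order of increasing $|I|+|J|$, and stop when the value is at most $2\eps/3$. The solution found is a well-supported $\eps$-equilibrium of $G$.
\end{proof}

We next remove the factor $\logdel$ when there are few equilibria. We keep the union bound of~\cite{BB}, but perturb the heavy coordinates as well as the light ones, each by a capped amount.

\begin{theorem}\label{thm:few}
Let $G$ be $(\eps,\Delta)$-stable, and suppose that every Nash equilibrium is $\Delta$-close to one of $N$ fixed profiles. Then every Nash equilibrium has mass less than $40\Delta$ outside some set of $O(t^2\log n+\log N)$ coordinates. Consequently, $G$ has a well-supported $\eps$-equilibrium of support $O(t^2\log n+\log N)$, which can be found in time $n^{O(t^2\log n+\log N)}$.
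\end{theorem}

\begin{proof}
Let $M=40\Delta$, $k=\lceil2\ell(240t)^2+8\log(4N)\rceil$ and $\tau=M/k$. Fix $x\in\NE$, and suppose that $\sum_i\min(x_i,\tau)\ge M$. Choose $r$ with $0\le r_i\le\min(x_i,\tau)$ and $\|r\|_1=M$. Then $\|r\|_2^2\le M^2/k$, so Fact~\ref{fact:hoeffding} gives $\E\|A(\sigma r)\|_\infty\le M\sqrt{2\ell/k}\le\eps/6$. By Markov's inequality and Lemma~\ref{lem:step}, with probability at least $1/2$ the vector $x+\sigma r$ is within $L_1$ distance $9\Delta$ of one of the $N$ profiles.

On the other hand, fix one such profile $z$, and choose signs $s_i$ with $s_i(x_i-z_i)\ge0$. Then
\[
\|x+\sigma r-z\|_1\ge\sum_{i:\sigma_i=s_i}r_i=\frac M2+\frac12\sum_i\sigma_is_ir_i .
\]
By Fact~\ref{fact:hoeffding}, the right side is at most $M/4=10\Delta$ with probability at most $e^{-k/8}\le1/(4N)$. A union bound over $z$ gives a contradiction.

Hence $\sum_i\min(x_i,\tau)<M=k\tau$. So fewer than $k$ coordinates are at least $\tau$, and the others have total mass less than $M$. Lemma~\ref{lem:sample} and enumeration of supports give the remaining claims.
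\end{proof}

Finally, we consider games that are stable at all small scales. The hypothesis below covers the $t$-uniformly stable games of~\cite{BB}, for which $\eps_0=1/\poly(n)$.

\begin{theorem}\label{thm:exact}
Let $t\ge1$ and $0<\eps_0\le1/t$, and let $G$ be $(\eta,t\eta)$-stable for all $0<\eta\le\eps_0$. Given $G$, $t$ and $\eps_0$, we can compute an exact Nash equilibrium in time $n^{O(t^2\log(1+1/\eps_0)\log n)}$. This is quasi-polynomial when $t=\poly(\log n)$ and $\eps_0=1/\poly(n)$.
\end{theorem}

\begin{proof}
Corollary~\ref{cor:alg} finds a well-supported $\eps_0$-equilibrium in the stated time. We show how to turn a well-supported $\eta$-equilibrium $x$, where $\eta\le\eps_0$, into a well-supported $\eta/2$-equilibrium in time $n^{O(t^2\log n)}$.

By stability, there is an equilibrium $x^*$ with $\|x^*-x\|_1\le4t\eta$. Let $s=\lceil2\ell(32t)^2\rceil$. Enumerate the vectors $\hat u$ that equal $4t\eta/s$ times a sum of $s$ vectors from $\{0,\pm e_1,\dots,\pm e_{2n}\}$. There are at most $(4n+1)^s$ of them. For each one, write $x+\hat u=(\hat p,\hat q)$. Let $I$ and $J$ index the entries of $R\hat q$ and $C^T\hat p$, respectively, that are within $\eta/4$ of the largest entry. Solve $\mathrm{LP}(I,J)$, and keep the best solution over all $\hat u$.

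By Fact~\ref{fact:sample}, some $\hat u$ satisfies $\|A(x+\hat u-x^*)\|_\infty\le\eta/8$. For this $\hat u$, the sets $I$ and $J$ contain all best responses under $x^*$, and hence its supports. Also, each of their members is within $\eta/4+2\eta/8=\eta/2$ of a best response under $x^*$. So $\mathrm{LP}(I,J)$ has value at most $\eta/2$.

The programs $\mathrm{LP}(I,J)$ depend only on $G$, $I$ and $J$. Their values and basic optimal solutions therefore have bit length bounded by a fixed polynomial in the input length. After polynomially many halvings the value must be $0$.
\end{proof}

\section{Embedding general games in stable games}

Balcan and Braverman embed an arbitrary game in a stable one for $\Delta=\Theta(\eps^{1/4})$. For well-supported equilibria, a rescaled embedding works for every $\Delta$, and its accuracy depends only on $t$.

\begin{theorem}\label{thm:reduction}
Let $0<\Delta\le1$, $t\ge16$ and $\eps=\Delta/t$. From any $n$-action game $G$ we can construct in polynomial time a game $G'$, with one new action per player, such that:
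\begin{enumerate}
\item any two well-supported $\eps$-equilibria of $G'$ are $\Delta$-close, so $G'$ is $(\eps,\Delta)$-stable;
\item every well-supported $\eps$-equilibrium of $G'$, conditioned on the old actions, is a well-supported $16/t$-equilibrium of $G$;
\item if $G$ has a unique Nash equilibrium, then so does $G'$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\beta=\Delta/4$, so that $\eps\le\beta/4$. Writing $\mathbf1$ and $\mathbf0$ for constant blocks, define
\[
R'=\begin{pmatrix}(\mathbf1+R)/2&\mathbf0\\\mathbf0&\beta\end{pmatrix},\qquad
C'=\begin{pmatrix}C/2&\mathbf1\\\beta\mathbf1&0\end{pmatrix}.
\]
Consider a well-supported $\eps$-equilibrium in which the row and column players put masses $a$ and $b$ on their old actions. Let
\[
W(s)=[\,s/2-\beta(1-s),\ s-\beta(1-s)\,].
\]
The advantage of any old row over the new row lies in $W(b)$. The advantage of the new column over any old column lies in $W(a)$. If $s>3\beta$, then $W(s)$ lies above $\beta/2>\eps$. If $s<\beta/2$, then $W(s)$ lies below $-3\beta/8<-\eps$. Therefore
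\[
b>3\beta\Rightarrow a=1,\qquad b<\beta/2\Rightarrow a=0,\qquad a>3\beta\Rightarrow b=0,\qquad a<\beta/2\Rightarrow b=1 .
\]
Since $3\beta<1$, each of the four hypotheses leads to a contradiction. Thus $a,b\in[\beta/2,3\beta]$. Both players put mass at least $1-3\beta$ on their new actions, which proves (1).

Let $(p,q)$ be the conditioned profile. Payoff differences between old rows are $b/2$ times the corresponding differences in $G$ under $(p,q)$, and for old columns the factor is $a/2$. So $(p,q)$ is a well-supported equilibrium of $G$ with error $4\eps/\beta=16/t$. This proves (2).

If we start from an exact equilibrium of $G'$, then $(p,q)$ is exact. Indifference between old and new actions gives $b(1+p^TRq)/2=\beta(1-b)$ and $a(1-p^TCq/2)=\beta(1-a)$. So $(p,q)$ determines $a$ and $b$, which proves (3).
\end{proof}

Golowich~\cite[Theorem 1.1]{Gol26} proves the following under the PCP-for-PPAD and ETH-for-PPAD conjectures. Let $\gamma>0$ be a constant. Let $\eta(n)$ be efficiently computable and nonincreasing, with $\eta(n+1)=\Omega(\eta(n))$, $\eta(n)=o(1)$ and $\eta(n)=\omega(n^{-1/2})$. Then no algorithm finds an $\eta(n)$-equilibrium of every $n$-action game in time $n^{(\eta^{-2}\log n)^{1-\gamma}}$.

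Apply Theorem~\ref{thm:reduction} with $t=16/\eta$ and any efficiently computable $\Delta=\Delta(n)$. Under the same conjectures, for no constant $\gamma>0$ can well-supported $\eps$-equilibria of $(\eps,\Delta)$-stable games be found in time $n^{(t^2\log n)^{1-\gamma}}$. This holds even for $N=1$, where Theorem~\ref{thm:few} gives time $n^{O(t^2\log n)}$.

\section{Lower bounds from constant-sum games}

We now show that Theorem~\ref{thm:main} is tight for $1/\poly(n)\le\Delta\le1/4$, even among constant-sum games that are stable at every scale.

\begin{theorem}\label{thm:lower}
Let $600\le t\le n^{1/8}$, $0<\Delta\le1/4$ and $\eps=\Delta/t$. There is an $n$-action constant-sum game that is $(\eta,t\eta)$-stable for all $\eta>0$, and in which every $\eps$-equilibrium $(p,q)$, well supported or not, satisfies
\[
|\supp(p)|=\Omega\big(t^2\log n\cdot\min\{\log(1/\Delta),\ \log n\}\big).
\]
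\end{theorem}

The row player's task will be to express a target point as an average of vertices of a polytope, and the column player will test the result. Stability requires that the tests detect every error, up to a factor $O(t)$. A large support is forced when the dimension is high. The next lemma provides both properties. For $S\subseteq\RR^D$, let $S^\circ=\{y:\ip sy\le1\text{ for all }s\in S\}$.

\begin{lemma}\label{lem:polytopes}
Let $600\le t\le n^{1/8}$. For some $D=\Omega(t^2\log^2n)$, there are sets $V,F\subseteq\RR^D$, each symmetric about the origin and of size at most $n$, such that $|\ip vf|\le1$ for all $v\in V$ and $f\in F$, and
\[
F^\circ\subseteq\tfrac t{12}\conv V,\qquad V^\circ\subseteq\tfrac t{12}\conv F .
\]
\end{lemma}

The construction is given in Appendix~\ref{app:proofs}.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $P=\conv V$. It has positive volume, because $F^\circ$ contains a neighborhood of the origin. For $z\in\frac12P$, define a game $G_z$ with rows $V$ and columns $F$ by
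\[
C_{v,f}=\tfrac12+\tfrac13\ip f{v-z},\qquad R_{v,f}=1-C_{v,f}.
\]
These payoffs lie in $[0,1]$. Repeat actions as needed so that each player has $n$. For a profile $(p,q)$, write $\bar v=\sum_vp_vv$ and $\bar f=\sum_fq_ff$. If $\bar v=z$ and $\bar f=0$, then every action earns $1/2$, and the profile is a Nash equilibrium.

We first show that every $G_z$ is stable. Let $(p,q)$ be an $\eta$-equilibrium, and put $\gamma=t\eta$. Adding the two players' incentives to deviate gives
\[
\max_{f\in F}\ip f{\bar v-z}+\max_{v\in V}\ip{\bar f}{z-v}\le6\eta .
\]
The first term is nonnegative because $F$ is symmetric. The second is at least $\frac12\max_v\ip{\bar f}v\ge0$, because $V$ is symmetric and $z\in\frac12P$. Hence
\begin{equation}\label{eq:close}
\bar v-z\in6\eta F^\circ\subseteq\tfrac\gamma2P,\qquad\bar f\in12\eta V^\circ\subseteq\gamma\conv F .
\end{equation}
So there are mixed strategies $p'$ with mean $z-(\bar v-z)/\gamma\in P$ and $q'$ with mean $-\bar f/\gamma\in\conv F$. The strategies $(p+\gamma p')/(1+\gamma)$ and $(q+\gamma q')/(1+\gamma)$ have means $z$ and $0$. They form a Nash equilibrium that is $\gamma$-close to $(p,q)$.

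We now choose $z$ by a volume argument. Let $k$ be the least integer such that every $G_z$ has an $\eps$-equilibrium with $|\supp(p)|\le k$. By~\eqref{eq:close}, every $z\in\frac12P$ lies in $\bar v+\frac\Delta2P$ for some convex combination $\bar v$ of $k$ elements of $V$. There are at most $n^k$ choices for these elements. The unit $L_1$ ball of $\RR^k$ has a $\Delta/2$-net of size at most $(1+4/\Delta)^k\le(5/\Delta)^k$. Rounding the coefficients to this net changes $\bar v$ by an element of $\frac\Delta2P$. Thus $\frac12P$ is covered by at most $(5n/\Delta)^k$ translates of $\Delta P$. Comparing volumes gives $(5n/\Delta)^k\ge(2\Delta)^{-D}$, and so
\[
k\ge\frac{D\log(1/(2\Delta))}{\log(5n/\Delta)}=\Omega\big(t^2\log n\cdot\min\{\log(1/\Delta),\ \log n\}\big).
\]
By the minimality of $k$, some $G_z$ has no $\eps$-equilibrium with $|\supp(p)|<k$.
\end{proof}

Combining this with the embedding shows that Theorem~\ref{thm:few} is tight for the class of games studied in~\cite{BB}.

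\begin{corollary}\label{cor:unique}
Let $128\cdot600\le t\le n^{1/8}$, $0<\Delta\le1$ and $\eps=\Delta/t$. There is an $(n+1)$-action $(\eps,\Delta)$-stable game with a unique Nash equilibrium in which every well-supported $\eps$-equilibrium has support $\Omega(t^2\log n)$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:lower} with $t/128$ and $1/4$ in place of $t$ and $\Delta$. This gives a constant-sum game whose $32/t$-equilibria all have support $\Omega(t^2\log n)$. Constant-sum games with a unique equilibrium are dense among constant-sum games of a given size~\cite{BKS50}. So our game has an $8/t$-perturbation $G$ with payoffs in $[0,1]$ and a unique equilibrium. Every $16/t$-equilibrium of $G$ is a $32/t$-equilibrium of the unperturbed game. Now apply Theorem~\ref{thm:reduction} to $G$.
\end{proof}

\appendix

\section{Standard Facts}\label{app:facts}

The first fact consists of Hoeffding's inequality and the associated bound on an expected maximum.

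\begin{fact}\label{fact:hoeffding}
For $r\ne0$ and $a>0$, we have $\Pr[\sum_i\sigma_ir_i\le-a]\le\exp(-a^2/(2\|r\|_2^2))$.

Let $\xi_1,\dots,\xi_s$ be independent mean-zero random vectors in $\RR^{2n+2}$, where each coordinate of $\xi_j$ takes values in an interval of length $2b_j$. Then $\E\|\sum_j\xi_j\|_\infty\le(2\ell\sum_jb_j^2)^{1/2}$. In particular, $\E\|A(\sigma r)\|_\infty\le\sqrt{2\ell}\,\|r\|_2$.
\end{fact}

The second is Maurey's sampling argument, which also underlies~\cite{LMM03}.

\begin{fact}\label{fact:sample}
Let $\mu>0$, let $u\in\RR^{2n}$ satisfy $\|u\|_1\le\mu$, and let $s$ be a positive integer. There is a vector $\hat u$, equal to $\mu/s$ times a sum of $s$ vectors from $\{0,\pm e_1,\dots,\pm e_{2n}\}$, with $\|A(\hat u-u)\|_\infty\le\mu\sqrt{2\ell/s}$. If $u\ge0$ and $\|u\|_1=\mu$, then the $s$ vectors can be taken from $\{e_i:i\in\supp(u)\}$.
\end{fact}

Indeed, draw $s$ independent vectors, each equal to $\operatorname{sign}(u_i)e_i$ with probability $|u_i|/\mu$ and to $0$ with the remaining probability. Then apply Fact~\ref{fact:hoeffding} with $b_j=\mu/s$.

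The third is the contraction principle~\cite{LT91}, in the form given in~\cite[Lemma 26.9]{SB14}.

\begin{fact}\label{fact:contraction}
If $S\subseteq\RR^k$ is bounded and $\psi_1,\dots,\psi_k:\RR\to\RR$ are $1$-Lipschitz, then
\[
\E\sup_{u\in S}\sum_i\sigma_i\psi_i(u_i)\le\E\sup_{u\in S}\sum_i\sigma_iu_i .
\]
\end{fact}

\section{Additional Proofs}\label{app:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:polytopes}]
We take the tensor product of two constructions. The first contributes the factor $\log^2n$ to the dimension, and the second contributes $t^2$.

\medskip\noindent\emph{Step 1: Hanner polytopes, as in~\cite{FLM77}.}
Call two finite sets $V_0,F_0\subseteq\RR^h$ a \emph{polar pair} if both are closed under changing the signs of coordinates and $F_0^\circ=\conv V_0$. By the bipolar theorem, the last condition is equivalent to $V_0^\circ=\conv F_0$. The sets $V_0=F_0=\{\pm1\}$ form a polar pair in $\RR$. If $(V_0,F_0)$ is a polar pair in $\RR^h$, then
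\[
\big((F_0\times\{0\})\cup(\{0\}\times F_0),\ \ V_0\times V_0\big)
\]
is a polar pair in $\RR^{2h}$, since the polar of its first set is $F_0^\circ\times F_0^\circ=\conv(V_0\times V_0)$.

Two applications of this operation turn sets of size at most $s$ into sets of size at most $4s^2$. After $2j$ applications, the dimension is $4^j$ and both sizes are at most $8^{2^j}/4$. Take the largest $j$ with $8^{2^j}\le\sqrt n$. This gives a polar pair $(V_0,F_0)$ in dimension $h=\Omega(\log^2n)$ with $|V_0|,|F_0|\le\sqrt n/4$.

\medskip\noindent\emph{Step 2: mutually unbiased bases, as in~\cite{WF89}.}
Let $m$ be the largest prime not exceeding $(t/300)^2$. Then $m\ge3$, and $m=\Omega(t^2)$ by Bertrand's postulate. We construct lists $U_1,U_2$, each of at most $2m^2$ vectors in $\RR^{2m}$, such that
\begin{align}
|\ip u{u'}|&\le1&&\text{for all }u\in U_1,\ u'\in U_2,\label{eq:unbiased}\\
\E_{u\in U_j}|\ip uy|&\ge\frac{\|y\|_2}{5m^{1/4}}&&\text{for all }y\in\RR^{2m},\ j=1,2.\label{eq:spread}
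\end{align}
Identify $\RR^{2m}$ with $\mathbb C^m$, so that the real inner product is the real part of the Hermitian one. Let $\omega=e^{2\pi\mathrm i/m}$, and for $a,b\in\mathbb F_m$ let $w_{a,b}=(\omega^{ak^2+bk})_{k\in\mathbb F_m}$. Partition $\mathbb F_m$ into sets $S_1,S_2$, each of size at least $m/3$. Let $U_j$ consist of the vectors $m^{-1/4}\zeta w_{a,b}$ with $\zeta\in\{1,\mathrm i\}$, $a\in S_j$ and $b\in\mathbb F_m$. For $a\ne a'$, the Hermitian product of $w_{a,b}$ and $w_{a',b'}$ is a quadratic Gauss sum, of modulus $\sqrt m$. This proves~\eqref{eq:unbiased}.

For~\eqref{eq:spread}, fix $y\ne0$ and let $X=\sum_ky_k\omega^{-ak^2-bk}$. For each fixed $a$, we have $\E_b|X|^2=\|y\|_2^2$. Since $m$ is an odd prime, the equations $k_1+k_2=k_3+k_4$ and $k_1^2+k_2^2=k_3^2+k_4^2$ force $\{k_1,k_2\}=\{k_3,k_4\}$. Expanding $|X|^4$ therefore gives $\E_{a,b}|X|^4\le2\|y\|_2^4$. Conditioned on $a\in S_j$, the second moment is unchanged and the fourth is at most $6\|y\|_2^4$. Under this conditioning, H\"older's inequality gives
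\[
\E|X|\ge\frac{(\E|X|^2)^{3/2}}{(\E|X|^4)^{1/2}}\ge\frac{\|y\|_2}{\sqrt6}.
\]
The average of $|\ip uy|$ over $\zeta$ equals $m^{-1/4}(|\operatorname{Re}X|+|\operatorname{Im}X|)/2$, which is at least $m^{-1/4}|X|/2$. Since $2\sqrt6<5$, this proves~\eqref{eq:spread}.

\medskip\noindent\emph{Step 3: the product.}
We work with real $h\times2m$ matrices under the entrywise inner product, so $D=2mh=\Omega(t^2\log^2n)$. Let
\[
V=\{vu^T:v\in V_0,\ u\in U_1\},\qquad F=\{fu^T:f\in F_0,\ u\in U_2\}.
\]
Both sets are symmetric. Since $m\le n^{1/4}$, each has at most $2m^2\sqrt n/4\le n$ elements. By~\eqref{eq:unbiased}, their inner products satisfy $|\ip{vu^T}{fu'^T}|=|\ip vf|\,|\ip u{u'}|\le1$.

For a matrix $Z$ with rows $Z_1,\dots,Z_h$, let $\nu(Z)=(\|Z_1\|_2,\dots,\|Z_h\|_2)$. Suppose $Z\in F^\circ$. Since $F_0$ is closed under sign changes, $\sum_k|f_k|\,|\ip{Z_k}u|\le1$ for all $f\in F_0$ and $u\in U_2$. Averaging over $u$ and using~\eqref{eq:spread}, we get
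\[
\nu(Z)\in5m^{1/4}F_0^\circ=5m^{1/4}\conv V_0 .
\]
In the same way, $\nu(Y)\in5m^{1/4}V_0^\circ$ for every $Y\in V^\circ$. Applying the Cauchy--Schwarz inequality to each row,
\[
\ip YZ\le\ip{\nu(Y)}{\nu(Z)}\le25\sqrt m\le t/12\qquad\text{for all }Y\in V^\circ,\ Z\in F^\circ .
\]
Since $V^{\circ\circ}=\conv V$ and $F^{\circ\circ}=\conv F$, both inclusions follow.
\end{proof}

\end{document}
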